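\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title{A short proof of the discontinuous shear-thickening limit\\ for one-dimensional compressible power-law flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D.~Bresch, C.~Burtea and M.~Szlenk [arXiv:2507.15410] showed that the one-dimensional periodic compressible power-law system has global solutions with bounds independent of the exponent $p$, and that these approach a flow with a maximal shear rate as $p\to\infty$. We give a shorter, self-contained proof, which includes the construction of the solutions for every $p\ge4$. It needs neither a maximum principle for the stress nor the Basov--Shelukhin potential. The upper bound and the compactness of the density both follow from one observation: in a compressed fluid element, the viscous stress and the pressure cannot cancel each other.
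\end{abstract}

\section{Introduction and main results}

Some dense suspensions flow easily up to a critical shear rate and strongly resist any faster deformation. Near this threshold the measured stress is fitted by a power law with a large exponent $p$, see \cite{BrownJaeger}. In the limit $p\to\infty$ one expects a unilateral constraint on the shear rate. This limit was studied for the $p$-Laplacian in \cite{BDM,DPEP} and for incompressible fluids in \cite{Rodrigues}. Compressible fluids whose constitutive law keeps the divergence of the velocity bounded were treated in \cite{FLM}.

For compressible power-law fluids, the limit was justified by Bresch, Burtea and Szlenk \cite{BBS}. The subject of this note is their main theorem, on the non-stationary system in one dimension. We do not discuss their separate results on a semi-stationary model and on a singular stress law.

The proof in \cite{BBS} starts from local smooth solutions, whose construction is left to the literature. It derives a degenerate parabolic equation for the total stress and applies the maximum principle, which leads to a lower bound for the density. An upper bound then comes from the potential of Basov and Shelukhin \cite{BS}. Next the acceleration is estimated by Hoff's method \cite{Hoff87,Hoff95}, and a relative energy inequality gives the strong convergence of the density. The extension to the real line by Li, Yang and Zhu \cite{LYZ} obtains its estimates in the same way. We know of no other proof.

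\bigskip
\noindent{\bf The one-dimensional system and its limit as $p\to\infty$.}
Let $\T=\R/\mathbb{Z}$, $Q_T=(0,T)\times\T$, $a,\mu>0$ and $\gamma>1$. The balance laws are
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t\varrho+\partial_x(\varrho u)=0,\\
&\partial_t(\varrho u)+\partial_x(\varrho u^2)-\mu\,\partial_x\tau+a\,\partial_x\varrho^\gamma=0,
\end{aligned}
\right.
\end{equation}
and the power law is
\begin{equation}\label{law}
\tau=|\partial_xu|^{p-2}\partial_xu .
\end{equation}
By a global weak solution we mean a distributional solution on $(0,\infty)\times\T$ with $\varrho\in C([0,\infty);L^1(\T))$ and $u$ continuous on $[0,\infty)\times\T$. We write
\[
E(\varrho,u)=\int_\T\Big(\frac12\varrho u^2+\frac{a}{\gamma-1}\varrho^\gamma\Big)\dd x,
\qquad \dot u=\partial_tu+u\,\partial_xu .
\]

\begin{thm}\label{main}
Let the data $(\varrho_{p,0},u_{p,0})\in L^\infty(\T)\times W^{1,\infty}(\T)$ satisfy
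\[
0<c_1\le\varrho_{p,0}\le c_2,\qquad |\partial_xu_{p,0}|\le1,\qquad
\overline{E_0}:=\sup_pE(\varrho_{p,0},u_{p,0})<\infty,
\]
and converge in $L^\infty(\T)$ to $(\varrho_0,u_0)$ as $p\to\infty$.

For every $p\ge4$, the system \eqref{system}--\eqref{law} has a global weak solution $(\varrho_p,u_p,\tau_p)$ with these data. It conserves mass and momentum, and for all $t\ge0$
\begin{equation}\label{energy}
E(\varrho_p(t),u_p(t))+\mu\int_0^t\!\!\int_\T|\partial_xu_p|^p=E(\varrho_{p,0},u_{p,0})\le\overline{E_0}.
\end{equation}
For every $T>0$ there is $C=C(T,a,\mu,\gamma,c_1,c_2,\overline{E_0})$, independent of $p$, such that
\begin{equation}\label{bounds}
\begin{gathered}
C^{-1}\le\varrho_p\le C,\qquad |u_p|\le C\qquad\text{in }Q_T,\\
\sup_{t\le T}\frac1p\|\partial_xu_p(t)\|_{L^p}^p+\int_0^T\big(\|\partial_tu_p\|_{L^2}^2+\|\tau_p\|_{L^\infty}^2\big)\dd t\le C .
\end{gathered}
\end{equation}
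Every sequence $p\to\infty$ has a subsequence along which, for all $T>0$ and $1\le r<\infty$,
\begin{equation}\label{conv}
\begin{aligned}
\varrho_p&\to\varrho\ \text{ in }C([0,T];L^r(\T)),
&\qquad u_p&\to u\ \text{ uniformly on }\overline{Q_T},\\
\partial_tu_p&\rightharpoonup\partial_tu\ \text{ in }L^2(Q_T),
&\qquad \tau_p&\overset{*}{\rightharpoonup}\tau\ \text{ in }L^2(0,T;L^\infty(\T)),
\end{aligned}
\end{equation}
and $u_p\rightharpoonup u$ in $L^r(0,T;W^{1,r}(\T))$. The limit satisfies $C^{-1}\le\varrho\le C$ in $Q_T$, $u\in H^1(Q_T)$ and $|\partial_xu|\le1$. It takes the initial value $(\varrho_0,u_0)$, solves the continuity equation, and satisfies
\begin{equation}\label{VI}
\iint_{Q_T}\big(\varrho\,\dot u\,(v-u)-a\varrho^\gamma\,\partial_x(v-u)\big)\,\dd x\,\dd t\ge0
\end{equation}
for every bounded measurable $v$ with $|\partial_xv|\le1$.
\end{thm}

\begin{rem}
This is the main theorem of \cite{BBS}, with the coefficients $a,\mu$ restored and with one misprint corrected. In the arXiv statement the spaces for $\partial_tu_p$ and $\tau_p$ are interchanged. The estimates proved there give the spaces in \eqref{conv}, and Appendix~\ref{app} shows that $\partial_tu$ need not belong to $L^2(0,T;L^\infty(\T))$. As in \cite{BBS}, the limit is taken along subsequences and uniqueness is not asserted.
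\end{rem}

The same argument gives the stronger formulation of the limit, which is also due to \cite{BBS}.

\begin{thm}\label{main2}
The limit $(\varrho,u,\tau)$ in Theorem~\ref{main} is a global weak solution of \eqref{system}, and almost everywhere
\begin{equation}\label{constraint}
|\partial_xu|\le1,\qquad\tau=\pi\,\partial_xu,\qquad\pi\ge0,\qquad\pi(1-|\partial_xu|)=0 .
\end{equation}
\end{thm}

\noindent{\bf Idea of the proof.}
We estimate the density and the acceleration together. Let $m$ be the maximum of the pressure $P=a\varrho^\gamma$ on $Q_T$, and let $Z=\iint_{Q_T}\varrho\dot u^2$. Hoff's estimate gives $Z\le C(1+m)$. In the other direction, the pressure of a particle increases only when $\partial_xu<0$. The two terms of the total stress $\sigma=\mu\tau-P$ then have the same sign, so each is bounded by $|\sigma|$. Since $\partial_x\sigma=\varrho\dot u$, this leads to $m\le C(1+Z^{2/3})$, and both quantities are bounded. The same sign argument, applied to the difference between two particles, gives a modulus of continuity for the density. All of this can be done on a system of ordinary differential equations, so no local existence theorem for \eqref{system} is needed.

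Several ingredients are borrowed. Testing with $\dot u$ is Hoff's idea, and we use it as in \cite{BBS}. Lagrangian semi-discrete schemes appear in \cite{Hoff86} and, for nonlinear viscoelasticity, in \cite{AS,FJS}. Closing a density bound against a higher energy through a sublinear power is familiar from two-dimensional Newtonian flows \cite{HL}. Our comparison of two particles is related to Hoff's analysis of density jumps \cite{Hoff86,Hoff87}, and compactness through double integrals is in the spirit of \cite{BJ}. The identification of the multiplier $\pi$ follows \cite{DPEP,BBS}. The new point is the sign argument in Propositions~\ref{prop1} and~\ref{prop2}.

\section{Proof of Theorems \ref{main} and \ref{main2}}

Throughout, $p\ge4$ and $p'=p/(p-1)\le4/3$. Constants $C$ depend only on $a,\mu,\gamma,c_1,c_2,\overline{E_0}$ and an upper bound for $T$.

\subsection{Approximate solutions}

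Divide $\T$ into $N\ge2$ cells of length $h=1/N$. Let $V_h$ be the space of continuous functions on $\T$ that are affine on each cell. Let $\varrho_0^h$ be the function given by the cell averages of $\varrho_{p,0}$, and let $u_0^h\in V_h$ interpolate $u_{p,0}$. Then $c_1\le\varrho_0^h\le c_2$, $|\partial_yu_0^h|\le1$ and $|u_0^h|\le\|u_{p,0}\|_{L^2}+1\le C$.

We look for a flow $X(t,y)$ with $X(t,y)-y\in V_h$ and $J=\partial_yX>0$. A dot denotes the time derivative at fixed label $y$. Set
\[
u=\dot X,\qquad \varrho=\varrho_0^h/J,\qquad s=\dot J/J,\qquad \tau=|s|^{p-2}s,\qquad P=a\varrho^\gamma,\qquad\sigma=\mu\tau-P .
\]
The last five functions are constant on each cell. We require $X(0,y)=y$, $\dot X(0)=u_0^h$ and
\begin{equation}\label{scheme}
\int_\T\varrho_0^h\,\ddot X\varphi\,\dd y+\int_\T\sigma\,\partial_y\varphi\,\dd y=0\qquad\text{for all }\varphi\in V_h .
\end{equation}
This is a second-order ODE in $V_h$ with a positive definite mass matrix, and its right-hand side is $C^1$ on the open set $\{J>0\}$. It therefore has a unique maximal solution.

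We use the same letter for a function of the label $y$ and the corresponding function of the position $x=X(t,y)$. From now on $\int f$ means $\int_\T f\,\dd x$, and $\|\cdot\|_r$ is the $L^r$ norm in $x$. Since $\dd x=J\,\dd y$, we have $s=\partial_xu$, $\int s=0$, $\dot u=\partial_tu+us$ and
\begin{equation}\label{rules}
\dot\varrho=-\varrho s,\qquad\dot P=-\gamma Ps,\qquad\partial_x\dot u=\dot s+s^2,\qquad
\frac{\dd}{\dd t}\int f=\int(\dot f+fs).
\end{equation}
The continuity equation holds exactly in the sense of distributions, because $\varrho\,\dd x=\varrho_0^h\,\dd y$. Equation \eqref{scheme} becomes
\begin{equation}\label{schemex}
\int(\varrho\dot u\,\varphi+\sigma\,\partial_x\varphi)=0\qquad\text{for all }\varphi\in V_h,
\end{equation}
and both $u$ and $\dot u$ are admissible test functions.

Put $A(t)=(\int\varrho\dot u^2)^{1/2}$. For two labels $y,y'$ that are not nodes, write $[f]=f(t,y')-f(t,y)$, and let $|y-y'|$ be their distance on $\T$. Take the function $\varphi\in V_h$ equal to $1$ at the nodes of a shortest arc from $y$ to $y'$ and to $0$ at the other nodes. Then $\int\sigma\,\partial_x\varphi=\pm[\sigma]$, and the support of $\varphi$ has length at most $|y-y'|+2h$ in the variable $y$. By \eqref{scheme} and the Cauchy--Schwarz inequality,
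\begin{equation}\label{osc}
|[\sigma]|\le CA\,(|y-y'|+h)^{1/2},\qquad\text{and in particular}\qquad\osc\sigma\le CA ,
\end{equation}
where $\osc$ is the maximum minus the minimum in space.

\subsection{Uniform estimates}

\begin{prop}\label{prop1}
The solution of \eqref{scheme} is global and satisfies \eqref{bounds}. Moreover, $L^{-1}\le J\le L$ on $[0,T]$ for a constant $L$. All constants are independent of $p$ and $h$.
\end{prop}

\begin{proof}
Let $T$ be smaller than the maximal time of existence, and let $m=\sup_{Q_T}P$, which is finite. Taking $\varphi=u$ in \eqref{schemex} and using \eqref{rules}, we get
\begin{equation}\label{energyh}
E(\varrho(t),u(t))+\mu\int_0^t\!\!\int|s|^p=E(\varrho_0^h,u_0^h)\le C .
\end{equation}
In particular $\int P\le C$.

\medskip\noindent{\bf Bound for the acceleration in terms of $m$.}
Since $\int s=0$, we have $\min\tau\le0\le\max\tau$. Hence, by \eqref{osc},
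\begin{equation}\label{tau}
\mu\|\tau\|_\infty\le\mu\osc\tau\le\osc\sigma+\osc P\le CA+m .
\end{equation}
The choice $\varphi=\dot u$ gives $A^2=-\int\sigma(\dot s+s^2)$. By \eqref{rules} this can be written
\[
A^2+\frac{\dd}{\dd t}\int\Big(\frac\mu p|s|^p-Ps\Big)=\int\Big(\gamma P-\frac{\mu}{p'}\tau\Big)s^2 .
\]
As $p\ge4$, both $\int s^2$ and $(\int s^2)^2$ are at most $1+\int|s|^p$. By \eqref{tau}, the right-hand side is therefore bounded by
\[
C(A+m)\int s^2\le\frac12A^2+C(1+m)\Big(1+\int|s|^p\Big).
\]
Young's inequality and $P^{p'}\le1+mP$ also give $\int Ps\le\frac{\mu}{2p}\int|s|^p+C(1+m)$. Integrating in time, and using \eqref{energyh} and $|s(0)|\le1$, we obtain
\begin{equation}\label{first}
\int_0^TA^2\,\dd t+\sup_{t\le T}\frac1p\int|s|^p\le C(1+m).
\end{equation}

\medskip\noindent{\bf Bound for $m$ in terms of the acceleration.}
Where $s\ge0$ we have $\dot P\le0$. Where $s<0$ we have $|\sigma|=\mu|s|^{p-1}+P$, so that $P\le|\sigma|$ and $|s|\le(|\sigma|/\mu)^{1/(p-1)}$. In both cases
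\[
\dot P=-\gamma Ps\le C|\sigma|^{p'} .
\]
Furthermore, $\|\sigma\|_\infty\le\osc\sigma+|\int\sigma|\le C(A+1+\int|s|^{p-1})$. By Jensen's inequality,
\[
\dot P\le C\Big(1+A^{4/3}+\int|s|^p\Big).
\]
We integrate in time at fixed $y$ and use \eqref{energyh}, H\"older's inequality and \eqref{first}:
\[
m\le C+C\Big(\int_0^TA^2\,\dd t\Big)^{2/3}\le C(1+m)^{2/3}.
\]
Therefore $m\le C$.

\medskip\noindent{\bf The remaining bounds.}
By \eqref{first} and \eqref{tau}, the functions $A$, $\|\tau\|_\infty$ and $\|s\|_\infty\le1+\|\tau\|_\infty$ are bounded in $L^2(0,T)$. Since $\log J=\int_0^ts\,\dd t'$, we get $L^{-1}\le J\le L$, and so $C^{-1}\le\varrho\le C$. Next, \eqref{first} gives $\|s\|_p\le(Cp)^{1/p}\le C$. Thus $\|u\|_\infty\le\|u\|_2+\|s\|_1\le C$, and $\partial_tu=\dot u-us$ is bounded in $L^2(Q_T)$. This proves \eqref{bounds}. On bounded time intervals $(X,\dot X)$ stays in a compact subset of $\{J>0\}$, so the solution is global.
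\end{proof}

To measure oscillations of the density, we use the seminorm
\[
\omega_\delta(f)=\frac1{2\delta}\iint_{|x-x'|<\delta}|f(x)-f(x')|\,\dd x\,\dd x' .
\]
For $f\in L^1(\T)$ we have $\omega_\delta(f)\le2\|f\|_1$, and $\omega_\delta(f)\to0$ as $\delta\to0$.

\begin{prop}\label{prop2}
For $t\le T$ and $0<\delta<1/2$, the solution of \eqref{scheme} satisfies
\begin{equation}\label{modulus}
\omega_\delta(\varrho(t))\le C\,\omega_{L\delta}(\varrho(0))+C(\delta+h)^{1/4}.
\end{equation}
\end{prop}

\begin{proof}
Fix two labels $y,y'$ and let $q=\log\varrho$. Then $\frac{\dd}{\dd t}[q]^2=-2[q][s]$. When this is positive, $[q]$ and $[s]$ have opposite signs, and so do $[P]$ and $[\tau]$. At such times the bounds on $\varrho$ give
\[
|[\sigma]|=\mu|[\tau]|+|[P]|\ge C^{-1}|[q]| .
\]
Consequently, by \eqref{osc}, at all times
\[
\frac{\dd}{\dd t}[q]^2\le C\|s\|_\infty|[\sigma]|\le C\|s\|_\infty A\,(|y-y'|+h)^{1/2}.
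\]
The product $\|s\|_\infty A$ is bounded in $L^1(0,T)$, so
\[
|[\varrho](t)|\le C|[\varrho](0)|+C(|y-y'|+h)^{1/4}.
\]
Now change variables $x=X(t,y)$, $x'=X(t,y')$ in $\omega_\delta(\varrho(t))$. The Jacobian is at most $L^2$, and $|x-x'|<\delta$ implies $|y-y'|<L\delta$. This gives \eqref{modulus}.
\end{proof}

\subsection{Compactness and existence for fixed $p$}

The next lemma serves for both limits, $h\to0$ and $p\to\infty$. We first note that if $\varrho\in L^\infty(Q_T)$ and $u\in L^\infty\cap H^1(Q_T)$ solve the continuity equation, then by density this equation can be tested with $u\psi$ for $\psi\in C_c^\infty(Q_T)$. This gives $\partial_t(\varrho u)+\partial_x(\varrho u^2)=\varrho\dot u$. For such functions, the momentum equation is thus equivalent to
\begin{equation}\label{strong}
\partial_x\sigma=\varrho\dot u\quad\text{in }L^2(Q_T),\qquad\sigma=\mu\tau-a\varrho^\gamma .
\end{equation}

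\begin{lem}\label{compact}
Let $(\varrho_n,u_n,\tau_n)$ be one of the following:
\begin{enumerate}
\item[(a)] solutions of \eqref{scheme} with $h=h_n\to0$;
\item[(b)] global weak solutions of \eqref{system}--\eqref{law} with $p=p_n\ge4$ which, for every $T$, satisfy \eqref{bounds} and \eqref{modulus} with $h=h_n=0$ and with constants independent of $n$.
\end{enumerate}
Assume that $\varrho_n(0)$ converges in $L^1(\T)$. Then a subsequence converges, in the sense of \eqref{conv}, to a global weak solution $(\varrho,u,\tau)$ of \eqref{system}, and for every $T$
\begin{equation}\label{work}
\iint_{Q_T}\tau_n\,\partial_xu_n\longrightarrow\iint_{Q_T}\tau\,\partial_xu .
\end{equation}
\end{lem}

\begin{proof}
By a diagonal argument it suffices to work with a fixed $T$.

\medskip\noindent{\bf Convergence of the velocity and the viscous stress.}
By \eqref{bounds}, $u_n(t)$ is bounded in $H^1(\T)$ and $\|u_n(t)-u_n(t')\|_2\le C|t-t'|^{1/2}$. Since $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^1}$, the $u_n$ are equicontinuous on $\overline{Q_T}$. Along a subsequence, $u_n\to u$ uniformly and weakly in $H^1(Q_T)$, and $\tau_n\overset{*}{\rightharpoonup}\tau$ in $L^2(0,T;L^\infty(\T))$.

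\medskip\noindent{\bf Strong convergence of the density.}
Let $\varrho_n^\delta(t,x)$ be the average of $\varrho_n(t)$ over $(x-\delta,x+\delta)$. Then $\|\varrho_n-\varrho_n^\delta\|_1\le\omega_\delta(\varrho_n)$. By \eqref{modulus} and the convergence of $\varrho_n(0)$,
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{t\le T}\|\varrho_n(t)-\varrho_n^\delta(t)\|_1=0 .
\]
The continuity equation and \eqref{bounds} give $|\partial_t\varrho_n^\delta|+|\partial_x\varrho_n^\delta|\le C/\delta$. By the Arzel\`a--Ascoli theorem, we may assume that $\varrho_n^{1/k}$ converges uniformly for every integer $k\ge3$. Then $(\varrho_n)$ is a Cauchy sequence in $C([0,T];L^1(\T))$. Being bounded in $L^\infty$, it converges in $C([0,T];L^r(\T))$ for all $r<\infty$.

\medskip\noindent{\bf The equations.}
The continuity equation passes to the limit. Also, $P_n\to P=a\varrho^\gamma$ strongly and $\varrho_n\dot u_n\rightharpoonup\varrho\dot u$ weakly in $L^2(Q_T)$. For $\varphi\in C^1(\T)$, a function of $x$, we claim that for almost every $t$
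\[
\Big|\int(\varrho_n\dot u_n\varphi+\sigma_n\partial_x\varphi)\Big|\le Ch_n\|\dot u_n\|_2\|\partial_x\varphi\|_\infty .
\]
In case (b) this follows from \eqref{strong}. In case (a), apply \eqref{schemex} to the interpolant $\tilde\varphi$ of $\varphi$ at the moving nodes. We have $|\varphi-\tilde\varphi|\le Lh_n\|\partial_x\varphi\|_\infty$, and $\int\sigma_n\partial_x(\varphi-\tilde\varphi)=0$ because $\sigma_n$ is constant on each cell. This proves the claim, and hence the limit satisfies \eqref{strong}.

Finally, $u_n$ is an admissible test function in both cases, and $u$ is admissible in \eqref{strong}. Therefore
\[
\mu\iint_{Q_T}\tau_n\partial_xu_n=\iint_{Q_T}(P_n\partial_xu_n-\varrho_n\dot u_nu_n)
\longrightarrow\iint_{Q_T}(P\,\partial_xu-\varrho\dot u\,u)=\mu\iint_{Q_T}\tau\,\partial_xu .\qedhere
\]
\end{proof}

\noindent{\bf Existence for fixed $p$.}
As $h\to0$, we have $\varrho_0^h\to\varrho_{p,0}$ in $L^1(\T)$ and $u_0^h\to u_{p,0}$ uniformly. Case (a) of the lemma gives a global weak solution $(\varrho_p,u_p,\tau_p)$ of \eqref{system} with these data. The approximations satisfy $\frac1p|s_n|^p+\frac1{p'}|\tau_n|^{p'}=\tau_ns_n$. By weak lower semicontinuity and \eqref{work},
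\[
\iint_{Q_T}\Big(\frac1p|\partial_xu_p|^p+\frac1{p'}|\tau_p|^{p'}-\tau_p\,\partial_xu_p\Big)\le0 .
\]
By Young's inequality the integrand is nonnegative, and it vanishes only where \eqref{law} holds. So \eqref{law} holds almost everywhere.

The energy identity \eqref{energy} now follows from \eqref{energyh}, \eqref{conv} and \eqref{work}. The bounds \eqref{bounds}, and \eqref{modulus} with $h=0$, pass to the limit with the same constants. Integrating \eqref{system} over $\T$ shows that mass and momentum are conserved.

\subsection{The limit $p\to\infty$}

Case (b) of Lemma~\ref{compact} applies to the solutions just constructed, along any sequence $p\to\infty$. It gives \eqref{conv} and a global weak solution $(\varrho,u,\tau)$ of \eqref{system} with data $(\varrho_0,u_0)$. The bounds on the density persist in the limit. For $p\ge r$ and $t\le T$,
\[
\|\partial_xu_p(t)\|_r\le\|\partial_xu_p(t)\|_p\le(Cp)^{1/p}\longrightarrow1 .
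\]
Hence $u_p\rightharpoonup u$ in $L^r(0,T;W^{1,r}(\T))$, and $\|\partial_xu(t)\|_r\le1$ for every $r$. That is, $|\partial_xu|\le1$.

Young's inequality gives $|\tau_p|=|\partial_xu_p|^{p-1}\le\tau_p\,\partial_xu_p+1/p$. By weak lower semicontinuity and \eqref{work}, we get $\iint_{Q_T}|\tau|\le\iint_{Q_T}\tau\,\partial_xu$. Since $|\partial_xu|\le1$, this forces
\begin{equation}\label{sign}
\tau\,\partial_xu=|\tau|\qquad\text{almost everywhere.}
\end{equation}

\noindent{\bf The variational inequality.}
Let $v$ be bounded with $|\partial_xv|\le1$. Multiplying \eqref{strong} by $v-u$ and using \eqref{sign}, we find
\[
\iint_{Q_T}\big(\varrho\dot u(v-u)-a\varrho^\gamma\partial_x(v-u)\big)=\mu\iint_{Q_T}\big(|\tau|-\tau\,\partial_xv\big)\ge0 .
\]
This is \eqref{VI}, and Theorem~\ref{main} is proved.

\medskip
\noindent{\bf The unilateral constraint.}
By \eqref{sign}, $\partial_xu=\operatorname{sign}\tau$ wherever $\tau\ne0$. So \eqref{constraint} holds with $\pi=|\tau|$, which proves Theorem~\ref{main2}.\qed

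\begin{appendices}
\section{On the integrability of $\partial_tu$}\label{app}

The following example is not used in the proof. It shows that the space for $\partial_tu_p$ in \eqref{conv} cannot be replaced by $L^2(0,T;L^\infty(\T))$.

\begin{lem}
Let $u_0=0$, and let $\varrho_0=2$ on $(-\frac12,0)$ and $\varrho_0=1$ on $(0,\frac12)$. Then no limit given by Theorem~\ref{main} satisfies $\partial_tu\in L^2(0,T;L^\infty(\T))$.
\end{lem}

\begin{proof}
Suppose that one does. Then $\dot u$ lies in the same space, and the Cauchy--Schwarz inequality gives
\[
\|u(t)\|_\infty+\int_0^t\|\dot u\|_\infty\,\dd t'=o(t^{1/2})\qquad\text{as }t\to0 .
\]
Since $u$ is bounded and $|\partial_xu|\le1$, the continuity equation is solved by characteristics. Up to time $t$, each particle moves by $O(t)$ and its density changes by a factor $1+O(t)$. Hence $\|P(t)-P_0\|_1=O(t)$, where $P_0=a\varrho_0^\gamma$.

Apply \eqref{VI} on $Q_t$, for $t<1/4$, with the time-independent function $v(x)=(\sqrt t-|x|)_+$. As $\int v=t$, the inertial term is
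\[
\iint_{Q_t}\varrho\dot u(v-u)=o(t^{3/2})-\frac12\int\varrho u^2(t)\le o(t^{3/2}).
\]
For every periodic Lipschitz function $w$ we have $\int P_0\,\partial_xw=a(2^\gamma-1)(w(0)-w(\frac12))$. Therefore
\[
\iint_{Q_t}P\,\partial_x(v-u)=\iint_{Q_t}P_0\,\partial_x(v-u)+O(t^2)=a(2^\gamma-1)\,t^{3/2}+o(t^{3/2}).
\]
The left-hand side of \eqref{VI} is thus negative for small $t$, a contradiction.
\end{proof}
\end{appendices}

\end{document}
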